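\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
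\newcommand{\Ev}{\mathcal E}
\newcommand{\gs}{\mathfrak g}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Leb}{Leb}

\title{Equivalence and singularity of laws for SPDEs\\ driven by cylindrical L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pure jump noise admits no Girsanov theorem for a change of drift: the path law
of a semilinear SPDE is singular to that of its Ornstein-Uhlenbeck process. We
show that equivalence can nevertheless hold at each fixed time, and we find the
threshold. Let a parabolic equation of order $m$ on the $d$-dimensional torus,
with a nonlinearity of order $j$, be driven by a sufficiently regular
cylindrical $\alpha$-stable process, $0<\alpha<2$. If $\alpha(m-j)>d$, its
transition probabilities and invariant measures are equivalent to the invariant
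measure of the Ornstein-Uhlenbeck process. If $\alpha(m-j)\le d$ they are
singular to it, provided that the principal coefficients of the linearised drift
are not constant. The results are proved for abstract evolution equations and
for a class of cylindrical L\'evy processes which includes square integrable
ones. The critical index is $d/2$ for reaction-diffusion equations and $1$ for
the Burgers equation. For the two-dimensional Navier-Stokes equation the laws are
singular for every $\alpha<2$, whereas they are known to be equivalent for
Gaussian noise.
\end{abstract}

\section{Introduction}

Absolute continuity of measures on infinite-dimensional spaces has been a central
subject since the work of Cameron and Martin and of Kakutani \cite{Kak}. For
Gaussian measures there is a rich theory, which includes the Feldman-H\'ajek
theorem and the nonlinear transformation theorems of Ramer \cite{Ramer} and
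Kusuoka \cite{Kus}; see the monograph by Bogachev \cite{Bog}. It is of particular
value for stochastic partial differential equations (SPDEs), where there is no
Lebesgue measure to describe the law of a solution. When the noise is a
cylindrical Wiener process, Girsanov's theorem often shows that this law has a
positive density with respect to the explicit law of an Ornstein-Uhlenbeck
process, see Da Prato and Zabczyk \cite{DZ}. Every almost sure property of the
linear equation then passes to the nonlinear one.

How far this principle extends has been the subject of much recent work.
Mattingly and Suidan \cite{MS} found that laws at a fixed time can be compared
even where Girsanov's theorem does not apply to the paths. Their time-shift
method was developed by Mattingly, Romito and Su \cite{MRS}, and Coe, Hairer and
Tolomeo \cite{CHT} extended it to prove equivalence for the two-dimensional
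Navier-Stokes equation. Criteria for singularity were given by Hairer, Kusuoka
and Nagoji \cite{HKN}. All of these results concern Gaussian noise.

Cylindrical L\'evy processes were introduced in general form by Applebaum and
Riedle \cite{AR}, who constructed the associated Ornstein-Uhlenbeck processes and
studied their invariant measures; see also Peszat and Zabczyk \cite{PesZab}. There
is now a general stochastic integral (Jakubowski and Riedle \cite{JR}) and an
existence theory for nonlinear equations (Bod\'o, Cox, Jakubowski and Riedle
\cite{BCJR}). Much less is known about the laws of the solutions. The closest work
to ours is that of Priola and Zabczyk \cite{PZ} on cylindrical $\alpha$-stable
noise. Sharpening a result of Zinn \cite{Zinn}, they decide when the transition
probabilities of the \emph{linear} equation are equivalent. For $\alpha>1$ and a
bounded Lipschitz drift they prove the strong Feller property and irreducibility,
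and exponential mixing is obtained in \cite{PSXZ}. These properties relate
solutions of one equation to each other but do not identify their null sets. The
Gaussian methods are not available for this. A pure jump noise can be read off
from the path of the solution, so different drifts give mutually singular path
laws (compare Kania \cite{Kania}), and shifting the drift in time does not change
that.

In this paper we decide whether the solution of
\begin{align*}
 dX(t)=\big(AX(t)+F(X(t))\big)\,dt+dL(t)
\end{align*}
at a fixed time has a law equivalent to the invariant measure $\mu$ of the
Ornstein-Uhlenbeck process. Here $-A$ has eigenvalues $\gamma_n$ of polynomial
growth, $L$ has independent coordinates whose small jumps have index
$\alpha\in(0,2)$, and $F$ loses at most the fractional power $1-\theta$ of $-A$.
The answer is governed by the series
\begin{align}\label{eq.series}
 \sum_{n=1}^\infty \gamma_n^{-\alpha\theta}.
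\end{align}
If it converges then, under a mild regularity condition on $F$, the laws are
equivalent (Theorem \ref{th.equiv}). This includes the range $\alpha\le 1$, in
which the drift dominates the noise over short times. If it diverges, and $F$
couples different modes at its leading order, the laws are singular (Theorem
\ref{th.sing}). So the Schatten class of order $\alpha$ takes the place which the
Hilbert-Schmidt class has in the Gaussian theory. For stable noise the two
theorems are exactly complementary. For noise with lighter tails they are
complementary except in a range described in Remark \ref{re.scope}.

The paper is arranged as follows. In section 2 we describe the noise and show
that, by varying one jump in each mode, a Gaussian measure can be found inside
it. Variation of jump sizes is a familiar device in finite dimensions, going back
to Bismut \cite{Bis}. Section 3 contains the statements of the main results. In
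section 4 we prove equivalence. We use an anticipating transformation of the
Gaussian variables, in the manner of Ramer and Kusuoka (see Kulik and Pilipenko
\cite{KP} for non-Gaussian versions), together with a regularity estimate at a
single instant and a zero-one law. In section 5 we prove singularity. A large
jump in one mode leaves a visible trace in a neighbouring mode, and
\eqref{eq.series} counts how many such traces are present. Section 6 applies the
results to equations on the torus.\\

Notation and Terminology: We write $\mu\sim\mu'$ for equivalent measures, and
$a_n\asymp b_n$ if $a_n/b_n$ is bounded above and away from zero. Constants $C$
and $c$ may change from line to line. The standard Gaussian product measure on
$\R^{\N}$ is $\gs$, and $\Ent(\cdot\,|\,\cdot)$ is relative entropy. A family of
laws is \emph{uniformly absolutely continuous} with respect to $\mu$ if its
members give uniformly small mass to sets of small $\mu$-measure.

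\section{Cylindrical L\'evy noise}

\subsection{The Ornstein-Uhlenbeck process}

Let $H$ be a real Hilbert space with orthonormal basis $(e_n)_{n\in\N}$, which we
use to regard $H$ as a subset of $\R^{\N}$. We write $x_n=\scapro{x}{e_n}$ for the
coordinates of any sequence $x$. Let $A$ be the self-adjoint operator with
\begin{align*}
 Ae_n=-\gamma_ne_n,\qquad \gamma_n\asymp n^{1/D}
\end{align*}
for some $D>0$, and let $(S(t))_{t\ge0}$ be its semigroup. For an elliptic
operator of order $m$ in dimension $d$ one has $D=d/m$. For $b\in\R$ let $H_b$ be
the space with norm $\norm{x}_b^2=\sum_n\gamma_n^{2b}x_n^2$. We shall often use
that $\norm{S(t)x}_{b'}\le Ct^{b-b'}\norm{x}_b$ for $b'\ge b$, and that
\begin{align}\label{eq.weyl}
 \sum_{\gamma_n\le1/\tau}\gamma_n^{p}\le C\tau^{-p-D}\quad(p\ge0),\qquad
 \sum_{\gamma_n>1/\tau}\gamma_n^{-p}\le C\tau^{p-D}\quad(p>D).
\end{align}
The noise is given by the series
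\begin{align*}
 L(t)a=\sum_{n=1}^\infty\beta_n\scapro{e_n}{a}Z_n(t),
\end{align*}
and the following assumption is in force throughout.

\begin{assumption}\label{as.noise}
The $Z_n$ are independent copies of a symmetric real valued L\'evy process
without Gaussian part. For some $\alpha\in(0,2)$, $c_0,C_0>0$ and
$r_0\in(0,\infty]$ its L\'evy measure $\nu$ satisfies
\begin{align}\label{eq.nu}
 \nu(\{\abs h>y\})\le C_0y^{-\alpha}\quad\text{for all }y>0,\qquad
 \nu(dh)\ge c_0\abs h^{-1-\alpha}\1_{\{\abs h\le r_0\}}\,dh.
\end{align}
Moreover $\beta_n\asymp\gamma_n^{1/\alpha-s}$ for some $s>D/\alpha$. We put
$b_*:=s-D/\alpha>0$.
\end{assumption}

\begin{example}
For symmetric $\alpha$-stable $Z_n$ we have $r_0=\infty$, and $L$ is the
cylindrical stable process of \cite{PZ}. Tempered and truncated stable processes
satisfy \eqref{eq.nu} with $r_0<\infty$. For these, and for bounded $(\beta_n)$,
$L$ is a cylindrical L\'evy process of weak order 2 in $H$ in the sense of
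\cite{AR}. In general $L$ lives in a larger space $H_{-b}$; only its coordinates
will be used.
\end{example}

The Ornstein-Uhlenbeck process $Y$ starting at zero, and its invariant measure
$\mu$, are given by
\begin{align*}
 Y_n(t)=\beta_n\int_0^te^{-\gamma_n(t-r)}\,dZ_n(r),\qquad
 \mu=\bigotimes_{n=1}^\infty\mu_n,
\end{align*}
where $\mu_n$ is the law of $\beta_n\int_0^\infty e^{-\gamma_nr}\,dZ_n(r)$. We
take each $Y_n$ to be c\`adl\`ag. The next lemma shows that $\gamma_n^{-s}$ is the
typical size of the $n$-th mode.

\begin{lemma}\label{le.tail}
If $J\subseteq[0,\infty)$ is an interval of length at most $1/\gamma_n$ then
\begin{align}\label{eq.tail}
 P\Big(\sup_{t\in J}\abs{Y_n(t)}>y\Big)+\mu_n(\{\abs x>y\})
 \le C\gamma_n^{-\alpha s}y^{-\alpha}\qquad\text{for all }y>0.
\end{align}
Consequently:
\begin{enumerate}
\item[{\rm(a)}] $E\sup_{t\in J}\abs{Y_n(t)}^q\le C_q\gamma_n^{-qs}$ for
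$0<q<\alpha$;
\item[{\rm(b)}] $\mu(H_b)=P(Y(t)\in H_b)=1$ for $b<b_*$, and $Y$ is continuous in
probability in $H$;
\item[{\rm(c)}] if $\alpha s>D+1$ then $Y$ has c\`adl\`ag paths in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded deterministic function $g$ we have
\begin{align*}
 P\Big(\sup_{t\le t_1}\Big|\int_0^tg\,dZ_n\Big|>y\Big)
 \le Cy^{-\alpha}\int_0^{t_1}\abs{g(t)}^\alpha\,dt.
\end{align*}
Indeed, the right hand side bounds the expected number of jumps of the integral
which exceed $y$ in modulus. After these are removed, a martingale remains by
symmetry, and Doob's inequality applies because
$\int_{\abs h\le y}h^2\,\nu(dh)\le Cy^{2-\alpha}$. For $J=[t_0,t_1]$ take
$g(t)=\beta_ne^{\gamma_n(t-t_0)}$, and for $\mu_n$ take
$g(t)=\beta_ne^{-\gamma_nt}$. This gives \eqref{eq.tail} and (a). For (b) use
$\norm x_b^q\le\sum_n\gamma_n^{qb}\abs{x_n}^q$ with $q$ close to $\alpha$. The
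tails of this series are small in mean, uniformly in $t$, and each $Y_n$ is
continuous in probability. Finally, a union bound in \eqref{eq.tail} gives
$E\sup_{t\le T}\abs{Y_n(t)}^q\le C\gamma_n^{q(1/\alpha-s)}$. In case (c) this is
summable for $q$ close to $\alpha$, so the series for $Y$ converges uniformly.
\end{proof}

Let $N$ be the Poisson random measure of the triples $z=(n,t,h)$ such that $Z_n$
has a jump $h$ at time $t$, and let $\lambda$ be its intensity. By symmetry $Z_n$
is the limit of the sums of its jumps of modulus greater than $\epsilon$, so it
is a functional of $N$. A superscript $z$ on a random variable or an event means
that it is evaluated at $N+\delta_z$. Thus
\begin{align}\label{eq.w}
 Y^z=Y+w_z,\qquad w_z(r):=\beta_nh\,e^{-\gamma_n(r-t)}\1_{\{r\ge t\}}e_n.
\end{align}
The Mecke formula \cite[Theorem 4.1]{LP} gives
\begin{align}\label{eq.mecke}
 \int_BE[\xi^z]\,\lambda(dz)=E[\xi N(B)]
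\end{align}
for Borel sets $B$ and non-negative functionals $\xi$ of $N$, which may also
depend on an independent initial condition.

\subsection{A Gaussian component}

Fix $T>0$, $\eta>0$ and $\epsilon\in(0,1]$ such that
$\tau_n:=\epsilon/\gamma_n\le T$ for all $n$. Put
\begin{align*}
 \kappa_n:=\gamma_n^\eta,\qquad\K:=\prod_{n=1}^\infty[-\kappa_n,\kappa_n].
\end{align*}
Since $\sum_n\gs(\abs{v_n}>\kappa_n)<\infty$ we have $\gs(\K)>0$.

\begin{lemma}\label{le.component}
The noise can be realised together with a $\sigma$-algebra $\G$, a
$\G$-measurable process $Y_0$, $\G$-measurable random variables $a_n>0$ and
$t_n\in[T-\tau_n,T]$, and a sequence $u$ which is independent of $\G$ and has law
$\gs(\cdot\,|\,\K)$, in such a way that $Y=Y_u$ on $[0,T]$, where
\begin{align}\label{eq.Yv}
 Y_v(t):=Y_0(t)+\sum_{n=1}^\infty a_nv_ne^{\gamma_n(T-t)}\1_{\{t\ge t_n\}}e_n
 \qquad\text{for }v\in\K.
\end{align}
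Moreover:
\begin{enumerate}
\item[{\rm(a)}] almost surely $\inf_n\gamma_n^{s+2\eta}a_n>0$, and
$\sum_n\gamma_n^{2b}a_n^2\kappa_n^2<\infty$ for $b<b_*$;
\item[{\rm(b)}] if $\Gamma$ denotes the random image of $\gs$ under
$v\mapsto Y_0(T)+(a_nv_n)_{n\in\N}$, then the averaged measure $E\Gamma$ is
equivalent to $\mu$.
\end{enumerate}
The measure $\mu$ is equivalent to the law of $Y(T)$ and to its own translates by
vectors in $\bigcup_{s'>s}H_{s'}$. Each $\mu_n$ is equivalent to Lebesgue measure.
\end{lemma}

\begin{proof}
Let $r_1=r_0\wedge1$ and let $\gs_n$ be the standard normal law conditioned on
$[-\kappa_n,\kappa_n]$. For each $n$ take, independently, a Poisson process of
points $(t,\rho,v)$ with intensity
\begin{align*}
 \tfrac{c_0}{3}\,dt\;\rho^{-1-\alpha}\1_{(0,r_1/2]}(\rho)\,d\rho\;\gs_n(dv).
\end{align*}
To such a point attach the jump $h=\rho\,(1+v/(2\kappa_n))$ at time $t$. Since
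$h/\rho\in[\frac12,\frac32]$, the intensity of these jumps is at most
$c_0h^{-1-\alpha}\1_{(0,r_1]}(h)\,dt\,dh$. By \eqref{eq.nu} we obtain the jumps of
$Z_n$ by adding an independent Poisson process.

Among the points with $t\in[T-\tau_n,T]$ let $(t_n,\rho_n,u_n)$ be the one with
the largest $\rho$. This choice does not involve the third coordinates. Hence the
$u_n$ are independent with laws $\gs_n$, and they are independent of the
$\sigma$-algebra $\G$ generated by all the remaining data. Let $Y_0$ be the
process obtained when each chosen jump is replaced by $\rho_n$. Then $Y=Y_u$ with
\begin{align*}
 a_n=\beta_n\rho_ne^{-\gamma_n(T-t_n)}/(2\kappa_n).
\end{align*}
For large $n$ we have
$P(\rho_n<\gamma_n^{-1/\alpha-\eta})\le\exp(-c\gamma_n^{\alpha\eta})$, and the
first claim in (a) follows from the Borel-Cantelli lemma. Also
$P(\rho_n>y)\le C\gamma_n^{-1}y^{-\alpha}$, so that
$E(a_n\kappa_n)^q\le C\gamma_n^{-qs}$ for $q<\alpha$. This gives the second claim
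as in Lemma \ref{le.tail}(b).

The law of $Y_n(T)$ has a density, because it has one conditionally on $\G$. Its
L\'evy measure dominates a multiple of Lebesgue measure on an interval
$[-y,y]$. It therefore has as a convolution factor a compound Poisson law with
jumps uniform on $[-y,y]$, and so it charges every set of positive Lebesgue
measure. Thus it is equivalent to Lebesgue measure. Now $E\Gamma$ is a product
measure whose factors are equivalent to Lebesgue measure, and its $n$-th factor
is within $\gs(\abs{v_n}>\kappa_n)$ of the law of $Y_n(T)$ in total variation.
These distances are summable. By Kakutani's theorem \cite{Kak}, $E\Gamma$ is
equivalent to the law $\mu^T$ of $Y(T)$.

If $y\in H_{s+2\eta}$ then $(y_n/a_n)\in\ell^2$ almost surely by (a). By the
Cameron-Martin theorem $\Gamma*\delta_y\sim\Gamma$, and so
$\mu^T*\delta_y\sim\mu^T$. Here $\eta>0$ is arbitrary. Finally,
$\mu=\int\mu^T*\delta_{S(T)x}\,\mu(dx)$ and $S(T)$ maps $H$ into every $H_b$, so
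that $\mu\sim\mu^T$. All the assertions follow.
\end{proof}

\section{The semilinear Cauchy problem}

We consider
\begin{align}\label{eq.cauchy}
\begin{split}
 dX(t)&=\big(AX(t)+F(X(t))\big)\,dt+dL(t),\\
 X(0)&=X_0,
\end{split}
\end{align}
where $X_0$ is an $H$-valued random variable independent of $L$. The time $T>0$
is fixed but arbitrary.

\begin{assumption}\label{as.F}
$F$ maps $H$ to $H_{-\delta}$ for some $\delta\in[0,1)$, and either
\begin{enumerate}
\item[{\rm(a)}] $F$ is bounded and Lipschitz, or
\item[{\rm(b)}] $F$ is Lipschitz on bounded sets and $\alpha s>D+1$.
\end{enumerate}
We put $\theta:=1-\delta$.
\end{assumption}

In case (a) the paths of $Y$ need not be bounded in $H$. We therefore call any
measurable $\phi:[0,T]\to\R^{\N}$ with $\phi(t)\in H$ for almost all $t$ a
\emph{path}. By Lemma \ref{le.tail}(b), $Y$ is almost surely a path.

\begin{lemma}\label{le.V}
Under Assumption \ref{as.F}(a) there is for each path $\phi$ a unique
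$V=V[\phi]\in C([0,T];H)$ with
\begin{align*}
 V(t)=\int_0^tS(t-r)F(\phi(r)+V(r))\,dr.
\end{align*}
For $b<\theta$ we have $\sup_t\norm{V[\phi](t)}_b\le C_b$ uniformly in $\phi$, and
\begin{align}\label{eq.lip}
 \norm{V[\phi](t)-V[\phi'](t)}\le C\int_0^t(t-r)^{-\delta}
 \norm{\phi(r)-\phi'(r)}\,dr.
\end{align}
\end{lemma}

\begin{proof}
Existence and uniqueness follow by Picard iteration, which also shows that $V$
depends measurably on parameters. The bound in $H_b$ holds because
$t^{-b-\delta}$ is integrable at zero. The left hand side $d(t)$ of
\eqref{eq.lip} is bounded and satisfies $d\le k*(\norm{\phi-\phi'}+d)$ with
$k(t)=Ct^{-\delta}$. We iterate this inequality and use
$\sum_{i\ge1}k^{*i}\le C'k$ on $(0,T]$.
\end{proof}

In case (a) the mild solution of \eqref{eq.cauchy} is $X=\phi+V[\phi]$ with
$\phi=S(\cdot)X_0+Y$. In case (b) let $F_M(x)=\chi(\norm x/M)F(x)$ for $M\in\N$,
where $\chi:[0,\infty)\to[0,1]$ is Lipschitz, equals $1$ on $[0,1]$ and vanishes on
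$[2,\infty)$. Then $F_M$ satisfies (a). Let $X^{(M)}$ be the corresponding
solution and put
\begin{align*}
 \Omega_M:=\Big\{\sup_{t\le T}\big\|X^{(M)}(t)\big\|<M\Big\}.
\end{align*}
On $\Omega_M$ all $X^{(M')}$ with $M'\ge M$ coincide, and they define $X$. The
union of the $\Omega_M$ is the event that the solution has not exploded by time
$T$. By the \emph{law of $X(T)$} we mean its distribution on this event, which may
have mass less than one. In case (a) we put $F_M=F$ and $\Omega_M=\Omega$.

The first of the next two conditions is the usual Moser inequality. The second
says that $F$ is not diagonal at its leading order.

\begin{definition}\label{de.tame}
$F$ is called \emph{tame} if there are $R\ge s+1$ and
$0\le b_0<\theta\wedge b_*$ such that for every $M>0$
\begin{align*}
 \norm{F(x)}_{R-\delta}\le C_M(1+\norm x_R)\qquad
 \text{for all }x\in H_R\text{ with }\norm x_{b_0}\le M.
\end{align*}
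\end{definition}

\begin{definition}\label{de.couple}
$F$ \emph{couples the modes} at $x\in H$ if there are an open ball $O\ni x$, a
constant $c>0$, a set $I\subseteq\N$ with $\sum_{n\in I}1/n=\infty$, and for each
$n\in I$ an index $n'\ne n$ with $\gamma_{n'}\asymp\gamma_n$, such that
\begin{align}\label{eq.couple}
 \abs{\scapro{F(y+he_n)-F(y)}{e_{n'}}}\ge c\,h\,\gamma_n^\delta
 \qquad\text{for all }y\in O,\ 0<h\le c,\ n\in I.
\end{align}
The open set of all such $x$ is denoted by $\mathcal C$.
\end{definition}

If $F:H\to H_{-\delta}$ is continuously differentiable then \eqref{eq.couple}
holds, for a small ball and a smaller $c$, as soon as
\begin{align}\label{eq.couple2}
 \abs{\scapro{F'(x)e_n}{e_{n'}}}\ge c\,\gamma_n^\delta\qquad\text{for all }n\in I.
\end{align}

We can now state the main results, whose proofs are given in sections 4 and 5.
The series \eqref{eq.series} converges if and only if $\alpha\theta>D$.

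\begin{theorem}\label{th.equiv}
Let $\alpha\theta>D$ and suppose that one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $s<\theta$;
\item[{\rm(ii)}] $F$ is tame and $\alpha s>D+(1-\alpha)^+$.
\end{enumerate}
Then for every $X_0=x\in H$ and $T>0$ the law of $X(T)$ is equivalent to $\mu$,
unless the solution has almost surely exploded by time $T$.
\end{theorem}

\begin{theorem}\label{th.sing}
Let $\alpha\theta\le D$, and suppose that $r_0=\infty$ or $\alpha\theta<1$. Then
for every $X_0$ and $T>0$ the restriction of the law of $X(T)$ to $\mathcal C$ is
singular to $\mu$. In particular, if $\mu(\mathcal C)=1$ then the law of $X(T)$ and
$\mu$ are mutually singular.
\end{theorem}

\begin{corollary}\label{co.inv}
Suppose that solutions do not explode.
\begin{enumerate}
\item[{\rm(a)}] Under the conditions of Theorem \ref{th.equiv} there is at most
one invariant probability measure for \eqref{eq.cauchy}, and it is equivalent to
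$\mu$.
\item[{\rm(b)}] Under the conditions of Theorem \ref{th.sing}, with
$\mu(\mathcal C)=1$, every invariant probability measure is singular to $\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X_0$ have the invariant law and apply the theorems. If there were two
invariant probability measures in (a), the positive and negative parts of their
difference would be invariant and mutually singular, although both are equivalent
to $\mu$.
\end{proof}

\begin{remark}\label{re.scope}
For stable noise Theorem \ref{th.sing} covers the whole range
$\alpha\theta\le D$. It does so for every noise in Assumption \ref{as.noise} if
$D<1$, and the threshold then depends only on the index of the small jumps. We
make no claim when $r_0<\infty$ and $1\le\alpha\theta\le D$. In that range the
jumps used in section 5 need not exist.
\end{remark}

\section{Equivalence}

\subsection{Transformations of a Gaussian measure}

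The following is a variant of the Ramer-Kusuoka theorem, see
\cite[Chapter 6]{Bog}. The point for us is that the shift is bounded in the
Cameron-Martin norm, whereas its derivative may be measured in a different norm.

\begin{lemma}\label{le.ramer}
Let $k:\R^{\N}\to\ell^2$ satisfy $\norm{k(v)}_{\ell^2}\le K$ for all $v$, and let
each coordinate $k_i$ be continuous in the product topology. Suppose there are
$a_n>0$ and $\ell_n\ge0$ with $\sum_n\ell_n^2\le\frac14$ such that
\begin{align}\label{eq.column}
 \sum_{i=1}^\infty a_i^2\big(k_i(v)-k_i(v')\big)^2\le\ell_n^2a_n^2(v_n-v_n')^2
\end{align}
whenever $v$ and $v'$ differ only in the $n$-th coordinate. Then
\begin{align*}
 \Ent\big(\gs\circ(\Id+k)^{-1}\,\big|\,\gs\big)\le\tfrac12K^2+\tfrac14.
\end{align*}
\end{lemma}

\begin{proof}
Define $k^l:\R^l\to\R^l$ by $k^l(v)=(k_i(v,0,0,\dots))_{i\le l}$. Changing one
coordinate at a time and using the Cauchy-Schwarz inequality, we see that $k^l$
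has Lipschitz constant at most $\frac12$ for the norm
$(\sum a_i^2v_i^2)^{1/2}$. So $\Id+k^l$ is a bi-Lipschitz bijection of $\R^l$. Its
derivative is almost everywhere similar to $\Id+W$, where
$W_{in}=a_i\,\partial_nk_i^l/a_n$. By \eqref{eq.column} the Hilbert-Schmidt norm of
$W$ is at most $\frac12$, and therefore
\begin{align*}
 \tr\nabla k^l-\log\det(\Id+\nabla k^l)=\sum_{i\ge2}\frac{(-1)^i}{i}\tr W^i
 \le\sum_{i\ge2}\frac{2^{-i}}{i}\le\frac14.
\end{align*}
By the change of variables formula, the image of the standard Gaussian measure on
$\R^l$ under $\Id+k^l$ has relative entropy
\begin{align*}
 \int\Big(\scapro v{k^l(v)}+\tfrac12|k^l(v)|^2
 -\log\det\big(\Id+\nabla k^l(v)\big)\Big)\,\gs(dv).
\end{align*}
Integration by parts replaces $\scapro v{k^l}$ by $\tr\nabla k^l$, so this is at
most $\frac12K^2+\frac14$. Extend $\Id+k^l$ to $\R^{\N}$ by leaving the other
coordinates unchanged, which does not alter the entropy. These maps converge
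pointwise to $\Id+k$, and relative entropy is lower semicontinuous for weak
convergence \cite[Lemma 1.4.3]{DE}.
\end{proof}

\subsection{Regularity at the terminal time}

To apply Lemma \ref{le.ramer} we need $V(T)\in H_{s'}$ for some $s'>s$. In case
(ii) of Theorem \ref{th.equiv} we cannot deduce this from regularity on the whole
time interval, where $Y$ is much rougher than it is at a fixed time. We therefore
use a norm which measures the mode $n$ strongly only at times within $1/\gamma_n$
of $T$. The splitting of $F$ below is that of nonlinear interpolation theory, see
Tartar \cite{Tar}.

Let $R$ be as in Definition \ref{de.tame}. Let $\tau$ range over the numbers
$2^{-i}T$, $i\ge0$, and let $\pi_\tau$ be the projection onto the modes with
$\gamma_n\le1/\tau$. For a path $\phi$ and $0\le b\le R$ define
\begin{align*}
 \omega(\phi,\tau)&:=\tau^R\sup_{T-\tau\le t\le T}\norm{\pi_\tau\phi(t)}_R
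 +\frac1\tau\int_{T-\tau}^T\norm{\phi(t)-\pi_\tau\phi(t)}\,dt,\\
 [\phi]_b&:=\sup_\tau\tau^{-b}\omega(\phi,\tau).
\end{align*}
Directly from the definition,
\begin{align}\label{eq.semi1}
 [\phi]_b\le2\sup_t\norm{\phi(t)}_b,\qquad[S(\cdot)x]_b\le C\norm x,\qquad
 [\phi]_{b'}\le C[\phi]_b\quad(b'\le b).
\end{align}
If $t\ge T-\tau$ and $\tau\le\tau'<T$ then
$\norm{(\pi_{\tau'}-\pi_{2\tau'})\phi(t)}_{b'}\le C(\tau')^{b-b'}[\phi]_b$. Summing
over $\tau'$ and adding the bound for $\pi_T\phi(t)$, we obtain
\begin{align}\label{eq.semi2}
 \sup_\tau\sup_{T-\tau\le t\le T}\norm{\pi_\tau\phi(t)}_{b'}\le C[\phi]_b
 \qquad\text{for }0\le b'<b.
\end{align}
In particular $\norm{\phi(T)}_{b'}\le C[\phi]_b$.

\begin{lemma}\label{le.Yreg}
If $\alpha s>D+(1-\alpha)^+$ then $[Y]_b<\infty$ almost surely for $0\le b<b_*$.
\end{lemma}

\begin{proof}
We show that $E\,\omega(Y,\tau)^q\le C\tau^{qs-D}$ for all $q<\alpha$ close enough
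to $\alpha$. Choosing $q$ with $q(s-b)>D$ and summing over $\tau$ then proves the
lemma. By Lemma \ref{le.tail}(a) and \eqref{eq.weyl}, the $q$-th moment of the
first term of $\omega(Y,\tau)$ is at most
\begin{align*}
 C\tau^{qR}\sum_{\gamma_n\le1/\tau}\gamma_n^{q(R-s)}\le C\tau^{qs-D}.
\end{align*}
If $\alpha>1$ take $q\ge1$. By Jensen's inequality the $q$-th moment of the second
term is at most $C\sum_{\gamma_n>1/\tau}\gamma_n^{-qs}\le C\tau^{qs-D}$. If
$\alpha\le1$, bound the norm by the sum of the moduli of the coordinates. For the
$n$-th coordinate cover $[T-\tau,T]$ by at most $2\gamma_n\tau$ intervals of length
at most $1/\gamma_n$. Subadditivity of $y\mapsto y^q$ bounds the $q$-th moment by
\begin{align*}
 C\sum_{\gamma_n>1/\tau}(\gamma_n\tau)^{1-q}\gamma_n^{-qs}\le C\tau^{qs-D},
\end{align*}
where we used that $q(s+1)-1>D$ for $q$ close to $\alpha$.
\end{proof}

\begin{lemma}\label{le.schauder}
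Let $F$ be tame and satisfy Assumption \ref{as.F}(a), and let $b_0<b<R-\theta$. If
$[\psi]_b\le M$ then $U(t)=\int_0^tS(t-r)F(\psi(r))\,dr$ satisfies
$[U]_{b+\theta}\le C_M$.
\end{lemma}

\begin{proof}
All constants may depend on $M$. On $[T-\tau,T]$ write $F(\psi)=f_\tau+g_\tau$ with
$f_\tau=F(\pi_\tau\psi)$. By \eqref{eq.semi2}, $\pi_\tau\psi$ is bounded in
$H_{b_0}$ on this interval, uniformly in $\tau$. Tameness and the Lipschitz
property therefore give
\begin{align}\label{eq.split}
 \sup_{T-\tau\le r\le T}\norm{f_\tau(r)}_{R-\delta}\le C\tau^{b-R},\qquad
 \int_{T-\tau}^T\norm{g_\tau(r)}_{-\delta}\,dr\le C\tau^{1+b}.
\end{align}
Fix $\tau$, put $\tau^*=2\tau\wedge T$ and let $t\in[T-\tau,T]$. Divide $[0,t]$
into $[T-\tau^*,t]$ and the intervals $[T-\tau',T-\tau'/2]$ with
$4\tau\le\tau'\le T$.

On the interval belonging to $\tau'$ we have $t-r\ge\tau'/4$. By \eqref{eq.split}
for $\tau'$, its contribution to $\norm{U(t)}_R$ is at most
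\begin{align*}
 C(\tau')^{1-\delta}(\tau')^{b-R}+C(\tau')^{-R-\delta}(\tau')^{1+b}
 \le C(\tau')^{b+\theta-R}.
\end{align*}
As $b+\theta<R$, the sum over $\tau'$ is at most $C\tau^{b+\theta-R}$. The same
bound holds for the contribution of $f_{\tau^*}$ on $[T-\tau^*,t]$, since
$(t-r)^{-\delta}$ has integral at most $C\tau^\theta$ there. Because
$\norm{x-\pi_\tau x}\le\tau^R\norm x_R$, these terms together contribute at most
$C\tau^{b+\theta}$ to $\omega(U,\tau)$.

What remains is $U_1(t)=\int_{T-\tau^*}^tS(t-r)g_{\tau^*}(r)\,dr$. By
\eqref{eq.split} and Fubini's theorem,
\begin{align*}
 \tau^R\norm{\pi_\tau U_1(t)}_R\le\tau^{-\delta}\norm{U_1(t)}_{-\delta}
 \le C\tau^{b+\theta},\qquad
 \frac1\tau\int_{T-\tau}^T\norm{U_1(t)}\,dt\le C\tau^{\theta-1}\tau^{1+b}.
\end{align*}
Hence $\omega(U,\tau)\le C\tau^{b+\theta}$.
\end{proof}

\begin{proposition}\label{pr.reg}
Suppose that Assumption \ref{as.F}(a) and the conditions of Theorem
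\ref{th.equiv} hold. Then there are $s'>s$, $0\le b<b_*$ and a seminorm $[\cdot]$
on paths, possibly taking the value $\infty$, such that:
\begin{enumerate}
\item[{\rm(a)}] $[Y]<\infty$ almost surely, and $[S(\cdot)x]<\infty$ for $x\in H$;
\item[{\rm(b)}] $[\phi]\le2\sup_t\norm{\phi(t)}_b$;
\item[{\rm(c)}] $\sup\{\norm{V[\phi](T)}_{s'}:[\phi]\le M\}<\infty$ for every $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) take $s<s'<\theta$, $b=0$ and the zero seminorm, and use Lemma
\ref{le.V}. In case (ii) the condition $\alpha\theta>D$ means that
$b_*+\theta>s$. Choose $b\in(b_0,b_*)$ and $s'$ with $s<s'<b+\theta$, and put
$[\cdot]=[\cdot]_b$. Note that $b+\theta<s+1\le R$. Then (a) and (b) follow from
Lemma \ref{le.Yreg} and \eqref{eq.semi1}.

Let $[\phi]_b\le M$, $V=V[\phi]$ and $\psi=\phi+V$. By Lemma \ref{le.V} and
\eqref{eq.semi1} we have $[\psi]_{b_1}\le C_M$ for some
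$b_1\in(b_0,b\wedge\theta)$. Lemma \ref{le.schauder} gives
$[V]_{b_1+\theta}\le C_M$, and so $[\psi]_{b_2}\le C_M$ for
$b_2=b\wedge(b_1+\theta)$. After finitely many such steps we have
$[\psi]_b\le C_M$ and then $[V]_{b+\theta}\le C_M$. Now (c) follows from
\eqref{eq.semi2}.
\end{proof}

\subsection{Comparison of the laws}

\begin{proposition}\label{pr.uac}
In the setting of Proposition \ref{pr.reg} let $M>0$. The laws of
\begin{align*}
 \xi=Y(T)+V[Y+\phi](T)+y,
\end{align*}
where $\phi$ and $y$ are deterministic with $[\phi]\le M$ and
$\norm y_{s'}\le M$, are uniformly absolutely continuous with respect to $\mu$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{le.component} with $\eta=(s'-s)/2$ and with $\epsilon$ to be
chosen below. We work conditionally on $\G$. For $v\in\R^{\N}$ let $\bar v\in\K$ be
obtained by projecting each $v_n$ onto $[-\kappa_n,\kappa_n]$, and define
\begin{align*}
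 k_n(v):=a_n^{-1}\scapro{V[Y_{\bar v}+\phi](T)+y}{e_n}.
\end{align*}
By \eqref{eq.Yv},
\begin{align}\label{eq.xi}
 \xi=Y_0(T)+\big(a_n(u_n+k_n(u))\big)_{n\in\N}.
\end{align}
We check the hypotheses of Lemma \ref{le.ramer}.

In \eqref{eq.Yv} we have $e^{\gamma_n(T-t)}\le e$ for $t\ge t_n$. By Lemma
\ref{le.component}(a), $\sup_t\norm{Y_v(t)-Y_0(t)}_b$ is bounded uniformly in
$v\in\K$. Since $[Y_u]=[Y]$ is finite, Proposition \ref{pr.reg}(b) shows that
$\sup_{v\in\K}[Y_v]$ is finite. By Proposition \ref{pr.reg}(c) and the bound
$a_n\ge c\gamma_n^{-s'}$ there is therefore a finite $\G$-measurable random
variable $K$ with $\norm{k(v)}_{\ell^2}\le K$ for all $v$, $\phi$ and $y$. If
$v^i\to v$ coordinatewise then $Y_{\bar v^i}-Y_{\bar v}\to0$ uniformly in $H$ by
dominated convergence. So each $k_n$ is continuous by \eqref{eq.lip}.

If $v$ and $v'$ differ only in the $n$-th coordinate then
\begin{align*}
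 \norm{Y_{\bar v}(t)-Y_{\bar v'}(t)}\le e\,a_n\abs{v_n-v_n'}\1_{[T-\tau_n,T]}(t).
\end{align*}
By \eqref{eq.lip}, condition \eqref{eq.column} holds with
$\ell_n=C\tau_n^\theta=C\epsilon^\theta\gamma_n^{-\theta}$, where $C$ is
deterministic and does not depend on $\epsilon$. Since $2\theta>\alpha\theta>D$ we
can choose $\epsilon$ such that $\sum_n\ell_n^2\le\frac14$.

For probability measures $Q$ and $Q'$ and a Borel set $B$ the variational formula
for entropy gives $Q(B)\log(1+1/Q'(B))\le\log2+\Ent(Q\,|\,Q')$. The law of $u$ is
at most $\gs/\gs(\K)$. So \eqref{eq.xi} and Lemma \ref{le.ramer} yield
\begin{align*}
 P(\xi\in B\,|\,\G)\le1\wedge\frac{K^2+1}{\gs(\K)\log(1+1/\Gamma(B))}.
\end{align*}
If $\mu(B_i)\to0$ then $\Gamma(B_i)\to0$ in probability by Lemma
\ref{le.component}(b). The right hand side does not depend on $\phi$ or $y$, and
dominated convergence completes the proof.
\end{proof}

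\begin{proof}[Proof of Theorem \ref{th.equiv}]
Let $V_M$ be the map of Lemma \ref{le.V} for $F_M$, which is tame if $F$ is. Put
$\phi=S(\cdot)x$ and
\begin{align*}
 \xi_M:=Y(T)+V_M[Y+\phi](T)=X^{(M)}(T)-\phi(T).
\end{align*}
Let $\mathfrak m$ be the law of $X(T)-\phi(T)$. Since $\mu$ is equivalent to its
translate by $\phi(T)$, it suffices to prove that $\mathfrak m=0$ or
$\mathfrak m\sim\mu$. By Proposition \ref{pr.uac} we have $\mathfrak m\ll\mu$. Let
$G=\{d\mathfrak m/d\mu>0\}$ and $B=H\setminus G$. We must show that
$\mu(G)\in\{0,1\}$.

Fix $n\in\N$. For all $M$ the event $\{\xi_M\in B\}\cap\Omega_M$ is null. By
\eqref{eq.mecke}, \eqref{eq.nu} and Fubini's theorem, for Lebesgue almost every $h$
with $\abs h\le r_0\wedge1$ there are times $t^i\uparrow T$ such that
$z_i=(n,t^i,h)$ satisfies
\begin{align}\label{eq.null}
 P\big(\{\xi_M^{z_i}\in B\}\cap\Omega_M^{z_i}\big)=0\qquad\text{for all }i,M.
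\end{align}
Fix such an $h$, and take integers $M$ and $M'>M+\beta_n+1$. By \eqref{eq.w},
\begin{align*}
 \xi_{M'}^{z_i}=Y(T)+V_{M'}[Y+\phi+w_{z_i}](T)+w_{z_i}(T).
\end{align*}
The paths $w_{z_i}$ are uniformly bounded in every $H_b$. So the laws of the
$\xi_{M'}^{z_i}$ are uniformly absolutely continuous with respect to $\mu$, by
Proposition \ref{pr.uac}. By \eqref{eq.lip}, adding $w_{z_i}$ changes $V_{M'}$ by at
most $C(T-t^i)^\theta$ in the supremum norm. Hence
$\Omega_M\subseteq\Omega_{M'}^{z_i}$ for large $i$, and
\begin{align*}
 \xi_{M'}^{z_i}\to\xi_{M'}+\beta_nhe_n\qquad\text{almost surely.}
\end{align*}
The law of the limit is also absolutely continuous with respect to $\mu$.
Approximating $\1_B$ in $L^1(\mu)$ by continuous functions with values in $[0,1]$,
we deduce that $\1_B(\xi_{M'}^{z_i})\to\1_B(\xi_{M'}+\beta_nhe_n)$ in $L^1(P)$. Now
\eqref{eq.null} for $M'$ shows that $\{\xi_M+\beta_nhe_n\in B\}\cap\Omega_M$ is
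null. Letting $M\to\infty$ we obtain
\begin{align*}
 \mu(\{y\in G:\,y+\beta_nhe_n\notin G\})=0
\end{align*}
for almost all $h$ in a neighbourhood of zero.

Since $\mu$ is a product measure and $\mu_n\sim\Leb$, Fubini's theorem shows that
almost every section of $G$ in the direction $e_n$ is Lebesgue null or has null
complement. So $\1_G$ is unchanged, $\mu$-almost everywhere, when the $n$-th
coordinate is integrated out. As $n$ was arbitrary, $G$ agrees almost everywhere
with a tail event, and Kolmogorov's zero-one law completes the proof.
\end{proof}

The noise may contain a further part whose coordinates are dependent.

\begin{corollary}
Suppose that Assumption \ref{as.F}(a) and the conditions of Theorem
\ref{th.equiv} hold. Let $L'$ be a cylindrical L\'evy process independent of $L$.
Suppose that each $L'e_n$ is symmetric without Gaussian part, and that its L\'evy
measure gives mass at most $C\beta_n^\alpha y^{-\alpha}$ to $\{\abs h>y\}$ for all
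$y>0$. If \eqref{eq.cauchy} is driven by $L+L'$ and $X_0=x$, then the law of
$X(T)$ is equivalent to the law obtained for $F=0$.
\end{corollary}

\begin{proof}
Lemmas \ref{le.tail} and \ref{le.Yreg} use only the upper bound in \eqref{eq.nu}
and no independence between coordinates. So they apply to the Ornstein-Uhlenbeck
process $Y'$ of $L'$. Condition on $L'$ and put $\phi=S(\cdot)x+Y'$. The preceding
proof shows that $Y(T)+V[Y+\phi](T)$ has a law equivalent to $\mu$, because only
$[\phi]<\infty$ was used for this. Hence the conditional law of $X(T)$ is
equivalent to $\mu*\delta_{\phi(T)}$, both for $F$ and for the zero drift.
\end{proof}

\section{Singularity}

Under $\mu$ the coordinates $n$ and $n'$ are independent, so they are very rarely
both large. For the nonlinear equation, a jump which is $\gamma_n^\theta$ times
the typical size of the $n$-th mode makes both of them large. We compare the
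numbers of such pairs.

\begin{proof}[Proof of Theorem \ref{th.sing}]
In case (b) of Assumption \ref{as.F}, the law of $X(T)$ on $\Omega_M$ is dominated
by the law of $X^{(M)}(T)$ restricted to the open ball of radius $M$, and $F_M=F$
on this ball. So we may assume (a). The set $\mathcal C$ is a countable union of
balls $O$ as in Definition \ref{de.couple}. Suppose that the law of $X(T)$
restricted to one of them is not singular to $\mu$. Then there are a Borel set
$G\subseteq O$ and $K<\infty$ such that $\Ev:=\{X(T)\in G\}$ has positive
probability and
\begin{align}\label{eq.dom}
 P(X(T)\in G\cap U)\le K\mu(U)\qquad\text{for all Borel sets }U.
\end{align}
Let $M\ge1$. In what follows $n\in I$ is large, depending on $M$, but no constant
depends on $M$. We discard the finitely many other indices from $I$. Put
$\zeta_n:=M\gamma_n^{\theta-s}$, which tends to zero since
$\theta\le D/\alpha<s$, and
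\begin{align*}
 B_n:=\{n\}\times\Big[T-\frac2{\gamma_n},T-\frac1{\gamma_n}\Big]\times
 \Big[\frac{\zeta_n}{\beta_n},\frac{2\zeta_n}{\beta_n}\Big].
\end{align*}
We have $\zeta_n/\beta_n\asymp M\gamma_n^{\theta-1/\alpha}$, which tends to zero if
$\alpha\theta<1$. In that case, and also if $r_0=\infty$, both bounds in
\eqref{eq.nu} apply and give
\begin{align*}
 \lambda_n:=\lambda(B_n)\asymp M^{-\alpha}\gamma_n^{-\alpha\theta}.
\end{align*}
Thus $\lambda_n\to0$, and $\Lambda_l:=\sum_{n\in I,\,n\le l}\lambda_n\to\infty$
because $\gamma_n^{-\alpha\theta}\ge c/n$.

\emph{Step 1: the effect of one jump.} Let $z=(n,t,h)\in B_n$. For $r\in[t,T]$ we
have $w_z(r)=h(r)e_n$ with $e^{-2}\zeta_n\le h(r)\le2\zeta_n$. By \eqref{eq.lip},
\begin{align}\label{eq.resp}
 \norm{X^z(r)-X(r)-w_z(r)}\le C\zeta_n\gamma_n^{-\theta}\qquad\text{for }r\le T.
\end{align}
Hence $X_n^z(T)-X_n(T)\ge\zeta_n/10$. Since $n'\ne n$, the mild equation and
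\eqref{eq.resp} give
\begin{align*}
 X_{n'}^z(T)-X_{n'}(T)=\int_t^Te^{-\gamma_{n'}(T-r)}
 \scapro{F(X(r)+w_z(r))-F(X(r))}{e_{n'}}\,dr+O(\zeta_n\gamma_n^{-2\theta}).
\end{align*}
The expression inside the modulus in \eqref{eq.couple} is continuous and does not
vanish on the connected set $O\times(0,c]$. So at the times when $X(r)\in O$ the
integrand has a fixed sign and modulus at least $c\zeta_n\gamma_n^\delta$. At the
other times its modulus is at most $C\zeta_n\gamma_n^\delta$. Put
\begin{align*}
 \vartheta_n:=\gamma_n\Leb\{r\in[T-2/\gamma_n,T]:\,X(r)\notin O\}.
\end{align*}
As $T-t\ge1/\gamma_n$ and $\zeta_n\gamma_n^{\delta-1}=M\gamma_n^{-s}$, we obtain
\begin{align*}
 \abs{X_{n'}^z(T)-X_{n'}(T)}\ge M\gamma_n^{-s}
 \big(c-C\vartheta_n-C\gamma_n^{-\theta}\big).
\end{align*}
So there is $c_1\in(0,\frac1{20})$ such that the left hand side is at least
$2c_1M\gamma_n^{-s}$ whenever $\vartheta_n\le c_1$. Define
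\begin{align*}
 U_n:=\{x:\,\abs{x_n}\ge c_1\zeta_n,\ \abs{x_{n'}}\ge c_1M\gamma_n^{-s}\}.
\end{align*}
We have shown that $X^z(T)\in U_n$ whenever $\vartheta_n\le c_1$,
$\abs{X_n(T)}<c_1\zeta_n$ and $\abs{X_{n'}(T)}<c_1M\gamma_n^{-s}$. By \eqref{eq.dom}
and \eqref{eq.tail}, the probability that $\Ev$ occurs and one of the last two
conditions fails is at most $CKM^{-\alpha}$. Moreover $E[\1_\Ev\vartheta_n]\to0$,
because $X$ is continuous in probability at $T$ and $G$ lies in the open set $O$.
Therefore, uniformly in $z\in B_n$,
\begin{align}\label{eq.lower}
 P(X^z(T)\in G\cap U_n)\ge P(\Ev)-P(\Ev\setminus\Ev^z)-CKM^{-\alpha}-o(1)
 \qquad\text{as }n\to\infty.
\end{align}

\emph{Step 2: one jump rarely changes $\Ev$.} Let $B^l$ be the union of the $B_n$
with $n\in I$ and $n\le l$. We claim that
\begin{align}\label{eq.stable}
 \frac1{\Lambda_l}\int_{B^l}P(\Ev\setminus\Ev^z)\,\lambda(dz)\to0
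 \qquad\text{as }l\to\infty.
\end{align}
Given $\epsilon>0$ choose an event $\Ev_0$, determined by $X_0$ and finitely many
of the $Z_n$, such that $\Delta:=\Ev\triangle\Ev_0$ has probability at most
$\epsilon$. For $z\in B_n$ and all but finitely many $n$ we have
$\Ev_0^z=\Ev_0$, so that $P(\Ev\setminus\Ev^z)\le\epsilon+P(\Delta^z)$. By
\eqref{eq.mecke}, and since $N(B^l)$ has mean and variance $\Lambda_l$,
\begin{align*}
 \frac1{\Lambda_l}\int_{B^l}P(\Delta^z)\,\lambda(dz)
 =\frac1{\Lambda_l}E[\1_\Delta N(B^l)]\le\epsilon+\Lambda_l^{-1/2}.
\end{align*}
This proves \eqref{eq.stable}.

\emph{Step 3: counting.} Since $\mu$ is a product measure, \eqref{eq.tail} gives
$\mu(U_n)\le CM^{-2\alpha}\gamma_n^{-\alpha\theta}\le CM^{-\alpha}\lambda_n$. By
\eqref{eq.mecke}, \eqref{eq.dom} and the inequality
$E(N(B_n)-1)^+\le\lambda_n^2$,
\begin{align*}
 \int_{B_n}P(X^z(T)\in G\cap U_n)\,\lambda(dz)
 =E\big[\1_{\{X(T)\in G\cap U_n\}}N(B_n)\big]
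 \le CKM^{-\alpha}\lambda_n+\lambda_n^2.
\end{align*}
Sum over $n\in I$ with $n\le l$, divide by $\Lambda_l$ and let $l\to\infty$. By
\eqref{eq.lower} and \eqref{eq.stable} we obtain $P(\Ev)\le CKM^{-\alpha}$. As $M$
is arbitrary, this contradicts $P(\Ev)>0$.
\end{proof}

\section{Equations on the torus}

Let $\T^d$ be the torus with normalised Lebesgue measure. Its real Fourier basis
consists of $1$, $\sqrt2\cos(\ell\cdot x)$ and $\sqrt2\sin(\ell\cdot x)$, ordered by
increasing $\abs\ell$. Let $A$ be diagonal in this basis, with eigenvalue
$-\gamma$, where $\gamma\asymp(1+\abs\ell)^m$, at frequency $\ell$. We consider
\begin{align}\label{eq.pde}
 du=\big(Au+f(u,\nabla u,\dots,\nabla^ju)\big)\,dt+dL,
\end{align}
where $f$ is smooth and $0\le j<m$. The noise $L$ is the sum of the Fourier basis
functions multiplied by the processes $Z_n$ of Assumption \ref{as.noise}, with
amplitudes comparable to $(1+\abs\ell)^{-\sigma}$. The principal symbol of the
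linearised nonlinearity at $u$ is
\begin{align*}
 p_u(x,\xi):=\sum_{\abs\iota=j}\frac{\partial f}{\partial(\partial^\iota u)}
 \big(u(x),\dots,\nabla^ju(x)\big)\,\xi^\iota.
\end{align*}
We use two standard facts about the Sobolev spaces $H^r(\T^d)$ with $r>d/2$, see
\cite[Chapter 5]{RS}. Composition with a smooth function $f$ is a continuously
differentiable map on $H^r(\T^d)$ whose derivative is bounded on bounded sets. It
satisfies Moser's inequality
$\norm{f(v)}_{H^r}\le C(\norm v_\infty)(1+\norm v_{H^r})$, where $C(\cdot)$ is
locally bounded.

\begin{theorem}\label{th.pde}
Let $\rho>j+d/2$ and $\sigma>\rho+d/\alpha$. Let $u$ be the solution of
\eqref{eq.pde} with initial condition in $H^\rho(\T^d)$, and let $T>0$.
\begin{enumerate}
\item[{\rm(a)}] If $\alpha(m-j)>d$ then the law of $u(T)$ is equivalent to $\mu$,
unless the solution has almost surely exploded by time $T$.
\item[{\rm(b)}] Let $\alpha(m-j)\le d$, and suppose that $r_0=\infty$ or
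$\alpha(m-j)<m$. If $p_v(x,\xi)$ depends on $x$ for $\mu$-almost every $v$, then
the law of $u(T)$ is singular to $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $H=H^\rho(\T^d)$ and let $(e_n)$ be the Fourier basis normalised in $H$. Then
$H_b=H^{\rho+mb}(\T^d)$ with equivalent norms, and
\begin{align*}
 D=\frac dm,\qquad\delta=\frac jm,\qquad s=\frac1\alpha+\frac{\sigma-\rho}m.
\end{align*}
Thus $\alpha s>D+1$. By the facts above, $F(v)=f(v,\dots,\nabla^jv)$ satisfies
Assumption \ref{as.F}(b), is continuously differentiable, and is tame with $b_0=0$.
So (a) follows from Theorem \ref{th.equiv}.

Suppose that $p_v$ depends on $x$. Then for some $k\in\mathbb Z^d\setminus\{0\}$
the $k$-th Fourier coefficient $\hat p(k,\xi)$ of $p_v(\cdot,\xi)$ is a non-zero
homogeneous polynomial of degree $j$. So $\abs{\hat p(k,\ell)}\ge c\abs\ell^j$ for
$\ell$ in an open cone. The Fourier coefficient of $F'(v)\cos(\ell\cdot x)$ at the
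frequency $\ell+k$ equals
\begin{align*}
 \tfrac12i^j\hat p(k,\ell)+\tfrac12(-i)^j\hat p(2\ell+k,\ell)+o(\abs\ell^j),
\end{align*}
and the second term is $o(\abs\ell^j)$ by the Riemann-Lebesgue lemma. Let $I$ index
the cosines with large frequency $\ell$ in the cone. Then \eqref{eq.couple2} holds,
with $e_{n'}$ either the sine or the cosine of frequency $\pm(\ell+k)$. The sum of
$\abs\ell^{-d}$ over the cone diverges, so $\sum_{n\in I}1/n=\infty$. Hence
$v\in\mathcal C$, and (b) follows from Theorem \ref{th.sing}.
\end{proof}

\begin{example}
Let the $Z_n$ be $\alpha$-stable. Since $\mu$-almost every $v$ is continuous and
not constant, the condition on $p_v$ holds for each of the equations below. In
the first we assume that $f$ is affine on no interval. We subtract the identity
from the linear part to make $A$ invertible, and add it to the nonlinearity. The
laws are equivalent in the range shown and mutually singular outside it.
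\begin{center}
\begin{tabular}{lll}
equation & drift & equivalence\\\hline
reaction-diffusion & $\Delta u+f(u)$ & $\alpha>d/2$\\
Cahn-Hilliard & $-\Delta^2u+\Delta(u^3-u)$ & $\alpha>d/2$\\
Burgers, $d=1$ & $u_{xx}-uu_x$ & $\alpha>1$\\
Kuramoto-Sivashinsky, $d=1$ & $-u_{xxxx}-u_{xx}-uu_x$ & $\alpha>1/3$
\end{tabular}
\end{center}
The thresholds do not depend on the smoothness $\sigma$ of the noise. For $d=1$
they hold for every noise in Assumption \ref{as.noise}.
\end{example}

\begin{example}
Consider the vorticity form of the Navier-Stokes equation on $\T^2$,
\begin{align*}
 dw=\big(-(-\Delta)^{m/2}w-\mathsf Bw\cdot\nabla w\big)\,dt+dL,
\end{align*}
where $\mathsf B$ is the Biot-Savart operator and $m>1$. We work with functions of
mean zero in $H^\rho(\T^2)$, where $\rho>2$ and $\sigma>\rho+2/\alpha$. The
nonlinearity is a bounded quadratic map into $H^{\rho-1}(\T^2)$, and it is tame by
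the product rule. So $D=2/m$ and $\delta=1/m$. We have
$F'(w)v=-\mathsf Bw\cdot\nabla v-\mathsf Bv\cdot\nabla w$. For $v=\cos(\ell\cdot x)$
the second term has Fourier coefficients $O(\abs\ell^{-1})$. The first has the
symbol $-\mathsf Bw(x)\cdot\xi$, which depends on $x$ unless $w=0$. The proof of
Theorem \ref{th.pde} therefore applies with $j=1$. For stable noise the laws are
equivalent if $\alpha(m-1)>2$ and singular otherwise.

For the usual viscosity $m=2$ we have $\alpha\theta=\alpha/2<1=D$. Hence, for every
$\alpha<2$ and every noise in Assumption \ref{as.noise}, all transition
probabilities and all invariant measures are singular to $\mu$. The equivalence
proved in \cite{CHT} for Gaussian noise thus has no counterpart for these jump
processes.
\end{example}

Our last examples concern noise which does not take values in the state space.

\begin{example}
Let $H=L^2(\T)$, $A=\partial_x^2-1$ and $\beta_n=1$. If the $Z_n$ have variance one
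at time one, $L$ is a cylindrical L\'evy process whose covariance operator is the
identity. Let $F(u)=f(u)$, where $f$ and all its derivatives are bounded and $f$ is
affine on no interval. Then
\begin{align*}
 D=\tfrac12,\qquad\theta=1,\qquad s=\tfrac1\alpha,\qquad
 b_*=\tfrac1{2\alpha}>\tfrac14.
\end{align*}
As $H_b$ embeds in $C(\T)$ for $b>\frac14$, Moser's inequality shows that $F$ is
tame. For $\alpha>\frac12$ we have $\alpha s=1>D+(1-\alpha)^+$, and the law of
$u(T)$ is equivalent to $\mu$ by Theorem \ref{th.equiv}.

For $\mu$-almost every $v$ the function $f'(v)$ is continuous and not constant.
Since the $e_n$ are uniformly bounded,
\begin{align*}
 \scapro{f(y+he_n)-f(y)}{e_{n'}}=h\int_\T f'(v)e_ne_{n'}\,dx
 +O\big(h(\norm{y-v}+h)\big).
\end{align*}
With $I$ and $n'$ chosen as in the proof of Theorem \ref{th.pde} we obtain
$v\in\mathcal C$. So for $\alpha\le\frac12$ the law of $u(T)$ is singular to $\mu$.
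\end{example}

\begin{example}
Let $A$ be the Dirichlet Laplacian on a bounded smooth domain in $\R^d$, so that
$D=d/2$, and let $F:H\to H$ be any bounded Lipschitz map. This is the setting of
\cite{PZ}. If $\beta_n\asymp\gamma_n^{1/\alpha-s}$ with $d/(2\alpha)<s<1$, then case
(i) of Theorem \ref{th.equiv} applies. All transition probabilities and any
invariant measure have a positive density with respect to the product measure
$\mu$. No differentiability of $F$ is needed, and for $d=1$ the values
$\frac12<\alpha\le1$ are included.
\end{example}

\end{document}
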